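\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\L{{\mathcal L}}
\def\A{{\mathcal A}}
\def\l{\lambda}
\def\h{{\mathfrak h}}
\def\bn{{\bf n}}
\def\bb{{\bf b}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\res{\mathop{\rm res}\limits}

\begin{document}
\title{On the isomonodromic tau-function of an arbitrary semisimple Frobenius manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equations defining the isomonodromic tau-function are integrated for every semisimple
Frobenius manifold, and more generally for every solution of the Schlesinger equations.
The result is written in terms of minors of the fundamental solution of the linear system.
It consists of a finite product of their special values and finitely many contour integrals
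in the spectral variable. If the monodromy group is virtually solvable, no integrals are needed.
For Hurwitz spaces of any genus, with the symmetric group replaced by any finite Coxeter group,
this gives the tau-function as a power of a period determinant times an explicit algebraic function.
\end{abstract}

\section{Introduction}

When the poles of a Fuchsian system
\[
\frac{d\Psi}{d\l}=\sum_{m=1}^M\frac{A_m}{\l-\l_m}\,\Psi
\]
move and its residues obey the Schlesinger equations, the formula
\begin{equation}\label{tau}
d\log\tau=\sum_{m<n}\tr(A_mA_n)\,d\log(\l_m-\l_n)
\end{equation}
defines the tau-function of Jimbo, Miwa and Ueno \cite{JMU}. Even if $\Psi$ is known, one must
still integrate with respect to $\l_1,\dots,\l_M$ to find $\tau$. The purpose of this paper
is to carry out that integration in general.

Our motivation comes from Dubrovin's theory of Frobenius manifolds \cite{D1,D2}.
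A semisimple Frobenius manifold gives rise to such a system, with poles at the canonical
coordinates. Its isomonodromic tau-function is $\tau_I=\tau^{-1/2}$. By a theorem of Dubrovin
and Zhang \cite{DZ}, the $G$-function of the manifold is
\begin{equation}\label{G}
G=\log\tau_I-\frac1{48}\sum_{m=1}^M\log\xi_{mm},
\end{equation}
where $\sum\xi_{mm}\,d\l_m^2$ is the invariant metric.

Kokotov and Strachan \cite[Theorem 2]{KS} expressed $\tau_I$ in terms of critical data for the
Hurwitz spaces of genus zero and one. For the space of polynomials $\l=p(z)$, for instance,
their formula reads
\begin{equation}\label{KS}
\tau_I=\prod_{m=1}^Mf_m^{1/24},\qquad f_m=\frac{dz}{d\sqrt{\l-\l_m}}\ \text{ at the $m$-th critical point}.
\end{equation}
Kokotov and Korotkin \cite{KK3} then treated Hurwitz spaces of every genus.

In section 2 we obtain a formula for all semisimple Frobenius manifolds, with no assumption
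on the monodromy data. The critical data are now the leading coefficients of certain minors
of $\Psi$ at the singular points, and the values of some minors at the zeros of others.
In general these are accompanied by finitely many integrals $\int\log f\,d\log g$ along paths
in the $\l$-plane. If the monodromy group is virtually solvable, that is, has a solvable subgroup
of finite index, then $\tau_I$ is just a finite product. One consequence is that the tau-function
of any system with finite monodromy is algebraic.

In section 3 we return to Hurwitz spaces. We consider Galois coverings of any genus whose group
is a finite Coxeter group, the usual Hurwitz spaces being the case of the symmetric group.
Here everything can be written in terms of meromorphic functions on the covering and one
determinant of periods. Formula (\ref{KS}) is recovered as an example.

\section{The isomonodromic tau-function}

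Closed formulae for $\tau$ are known for several special classes of monodromy data. The results of
\cite{KS} grew out of \cite{KK1,KK2}. Their extension to all genera in \cite{KK3} uses
theta-functions and prime forms. It also yields the tau-functions of the deformed Hurwitz
structures of \cite{Sh} and of the systems with quasi-permutation monodromy solved in
\cite{KitK,Kor}. Orbit spaces of Coxeter and extended affine Weyl groups were studied in \cite{St}.
For general monodromy there are representations of $\tau$ as a Fredholm determinant \cite{GL,CGL},
and a differential characterization of it as a generating function \cite{ILP,BK}.
The formula below is of a different kind from these. It takes $\Psi$ as its input, as the formulae of
\cite{KS} take the uniformizing coordinate, and it involves no infinite determinant.

\medskip

Several ingredients of the proof are borrowed. The two-form (\ref{Xi}) is the usual primitive
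of the Wess--Zumino form in Gauss coordinates \cite{GMMOS}; for its counterpart in algebraic
$K$-theory see \cite{BD}. A real Wess--Zumino action was applied to Fuchsian systems with unitary
monodromy in \cite{MT}. The integrals $\int\log f\,d\log g$ are those of \cite{De}, and the use of
flags of solutions follows \cite{FG}. A version of identity (\ref{two}) appears in \cite{BK}.

\subsection{Preliminaries}

\subsubsection{Fuchsian systems and Frobenius manifolds}

The point $t=(\l_1,\dots,\l_M)$, with distinct $\l_m$, varies in a small ball $T$ about a
point $t^0$. We shrink $T$ when necessary and write $\partial_m=\partial/\partial\l_m$.
All formulae for tau-functions hold up to a non-zero constant factor.

By an {\it isomonodromic system} of rank $r$ we mean an integrable system
\begin{equation}\label{sys}
d\Psi=\Omega\Psi,\qquad \Omega=\sum_{m=1}^MA_m(t)\,d\log(\l-\l_m)+\Theta .
\end{equation}
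Here $d$ acts on both $\l$ and $t$, the $A_m$ are holomorphic $r\times r$ matrices, and $\Theta$
is a holomorphic matrix one-form on $T$. Resonances and Jordan blocks are allowed.
Solutions will always be solutions of the whole system (\ref{sys}), so that two fundamental
solutions differ by a constant right factor.

A substitution $\Psi\mapsto C(t)\Psi$ preserves the form of (\ref{sys}) and the function $\tau$.
Fix a point $\l_0\in{\mathbb C}$ away from the poles. The system is {\it normalized} if
$\Psi(\l_0,t)$ does not depend on $t$. This is achieved by taking $C(t)=\Psi(\l_0,t)^{-1}$.

The rotation coefficients $\gamma_{mn}=\gamma_{nm}$ of a semisimple Frobenius manifold satisfy
\begin{equation}\label{DE}
\partial_k\gamma_{mn}=\gamma_{mk}\gamma_{kn}\ \ (k,m,n\text{ distinct}),\quad
\sum_k\partial_k\gamma_{mn}=0,\quad \sum_k\l_k\partial_k\gamma_{mn}=-\gamma_{mn},
\end{equation}
and $\tau_I$ is defined by
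\begin{equation}\label{tauI}
\partial_m\log\tau_I=H_m,\qquad H_m=\frac12\sum_{n\ne m}\gamma_{mn}^2(\l_m-\l_n).
\end{equation}
Let $\Gamma=(\gamma_{mn})$, with zero diagonal, and let $E_m$ be the $m$-th diagonal matrix unit.
Put $V_m=[\Gamma,E_m]$ and $V=\sum\l_mV_m$. For any constant $c$ the choice
\begin{equation}\label{second}
A_m=-E_m(V+c),\qquad\Theta=\sum_mV_m\,d\l_m
\end{equation}
makes (\ref{sys}) an isomonodromic system of rank $M$. This is the second structure connection
of the manifold (see \cite{D1,D2,KorS}). Since $\tr(A_mA_n)=-\gamma_{mn}^2(\l_m-\l_n)^2$ for
$m\neq n$, its tau-function is
\begin{equation}\label{half}
\tau=\tau_I^{-2}.
\end{equation}

\subsubsection{Flag diagrams}

Let $\l:\L\to{\mathbb P}^1$ be a connected $N$-fold covering, unramified outside
$\l_1,\dots,\l_M,\infty$, which is deformed together with $t$. The case $N=1$ is allowed.
Let $S\subset\L$ be the preimage of these $M+1$ points. At a point $P\in S$ of ramification
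index $k_P$ we use the local parameter $x_P=(\l-\l_m)^{1/k_P}$ or $x_P=\l^{-1/k_P}$.
We pull (\ref{sys}) back to $\L$.

A {\it flag diagram} on $\L$ consists of the following data:
\begin{itemize}
\item a finite graph $\Sigma\subset\L\setminus S$, possibly empty, with oriented piecewise smooth
edges, whose vertices lie over $\l_0$ and whose projection to ${\mathbb P}^1$ does not depend on $t$;
\item for each face $U$ (a component of $\L\setminus\Sigma$), a complete flag
$F_1\subset\dots\subset F_r$ of spaces of solutions which is invariant under continuation
along loops in $U\setminus S$.
\end{itemize}
The flags on the two sides of an edge $e$ are required to differ in exactly one term,
whose dimension is denoted $j(e)$.

\begin{lemma}\label{exist}
Every isomonodromic system has a flag diagram with $N=1$ and at most $Mr(r-1)/2$ edges.
It has a flag diagram with $\Sigma=\emptyset$, on some covering, if and only if its monodromy
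group is virtually solvable.
\end{lemma}

\noindent{\bf Proof.} Draw $M$ simple loops, meeting only at $\l_0$, the $m$-th of which encloses
$\l_m$ and no other pole. Each of the $M+1$ faces is a disc containing one point of $S$.
The monodromy in it is therefore cyclic and has an invariant flag.

Given two flags, there is a basis adapted to the first, a permutation of which is adapted to
the second. Hence they are joined by a chain of $\ell\leq r(r-1)/2$ steps, each changing one term.
Apply this to the flags on the two sides of a loop. Replace the loop by $\ell$ nested loops based
at $\l_0$, and assign the intermediate flags to the simply connected regions between them.
This proves the first statement.

A diagram with $\Sigma=\emptyset$ exists exactly when a subgroup of finite index in the monodromy
group fixes a flag. Such a subgroup is solvable. Conversely, if the group is virtually solvable,
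the identity component of its Zariski closure is solvable, and fixes a flag by the Lie--Kolchin
theorem. $\square$

\subsubsection{Minors}

In a given face let $\Psi$ be a fundamental solution whose first $j$ columns span $F_j$, for each
$j$. Let $\Delta_j$ and $\Delta_j'$ be the minors formed from these $j$ columns and from the rows
$1,\dots,j$ and $1,\dots,j-1,j+1$ respectively. Put
\[
\Delta_0=1,\qquad h_j=\Delta_j/\Delta_{j-1}.
\]
Another choice of $\Psi$, or of its branch, multiplies these functions by constants.
Where no $\Delta_j$ vanishes there is a Gauss decomposition $\Psi=\bn\bb$, with $\bn$ lower
unipotent and $\bb$ upper triangular. One has $\bb_{jj}=h_j$ and $\bn_{j+1,j}=\Delta'_j/\Delta_j$.
The matrix $\bn$ depends only on the flag, and so is single-valued in the face.

We say that the system is in {\it general position} if in every face:
\begin{itemize}
\item[(i)] at each $P\in S$ the matrix $\bn$ is holomorphic in $(x_P,t)$, and
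\begin{equation}\label{hP}
h_j=x_P^{\nu_{P,j}}\bigl(h_{P,j}(t)+O(x_P)\bigr),
\end{equation}
where $\nu_{P,j}$ is a constant and the second factor is holomorphic and non-zero;
\item[(ii)] the zeros of the product $\Delta_1\cdots\Delta_{r-1}$ outside $S$ are simple, and none
lies on the boundary of the face.
\end{itemize}
The zeros of $\Delta_j$ outside $S$, taken over all faces, then form a finite set ${\mathcal Z}_j$.

\begin{lemma}\label{generic}
For almost every constant matrix $C\in GL(r,{\mathbb C})$, the substitution $\Psi\mapsto C\Psi$ puts
the system in general position for $t$ near $t^0$.
\end{lemma}

\noindent{\bf Proof.} Let $P\in S$ and $x=x_P$. The exterior product of the first $j$ columns of
$\Psi(x,t^0)$ has moderate growth at $P$ and is multiplied by a scalar under the local monodromy.
It therefore equals $x^{\mu_j}v_j(x)$, with $v_j$ holomorphic and $v_j(0)\neq0$.
In the coordinates $(x,t)$ the $t$-components of $\Omega$ are holomorphic at $x=0$. Hence
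\begin{equation}\label{local}
\Psi(x,t)=K(x,t)\Psi(x,t^0)
\end{equation}
with $K$ holomorphic and invertible. So for all $t$ the exterior product equals
$x^{\mu_j}v_j(x,t)$, with $v_j$ holomorphic. For almost every $C$ the coordinate of
$(\Lambda^jC)v_j(0,t^0)$ corresponding to the rows $1,\dots,j$ is non-zero. The entries of the
$j$-th column of $\bn$ are other coordinates divided by this one. This gives (i), with
$\nu_{P,j}=\mu_j-\mu_{j-1}$ and $\mu_0=0$.

As a polynomial on $GL(r,{\mathbb C})$, the product $\Delta_1\cdots\Delta_{r-1}$ has no repeated factor.
Its differential thus vanishes on its zero set only along a subset of complex codimension at
least two in the group. The map $(C,Q)\mapsto C\Psi(Q,t^0)$ is a submersion, even for fixed $Q$.
By Sard's theorem, for almost every $C$ the map $Q\mapsto C\Psi(Q,t^0)$ is transversal to the
strata of the zero set, on each punctured face, edge and vertex. Counting dimensions gives (ii)
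at $t^0$. By (i) and compactness, (ii) persists for nearby $t$. $\square$

\medskip

\noindent Note that a constant $C$ does not disturb the normalization at $\l_0$.

\subsection{Calculation of $\tau_I$}

\subsubsection{A variational formula}

In each face consider the single-valued two-form, in the variables $\l$ and $t$,
\begin{equation}\label{Xi}
\Xi=\tr\bigl(d\bn\,\bn^{-1}\wedge\Omega\bigr).
\end{equation}
We shall use the relation
\begin{equation}\label{hat}
\hat\Omega:=\bn^{-1}\Omega\,\bn=\bn^{-1}d\bn+d\bb\,\bb^{-1}.
\end{equation}
Its first summand is strictly lower triangular. The second is upper triangular, with diagonal
entries $d\log h_j$. The next lemma describes how $\Xi$ varies with the flag.

\begin{lemma}\label{jump}
Let a tilde denote the objects obtained by interchanging the columns $j$ and $j+1$ of $\Psi$. Then
\begin{equation}\label{DJ}
\Delta_j\tilde\Delta_j'-\Delta_j'\tilde\Delta_j=\Delta_{j-1}\Delta_{j+1}
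\end{equation}
and, where both Gauss decompositions exist,
\begin{equation}\label{jumpf}
\tilde\Xi-\Xi=d\log\frac{\Delta_{j-1}\Delta_{j+1}}{\Delta_j\tilde\Delta_j}\wedge
d\log\frac{\tilde\Delta_j}{\Delta_j}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} After the interchange $\bb$ is upper triangular apart from the diagonal block
\[
\begin{pmatrix}\bb_{j,j+1}&h_j\\ h_{j+1}&0\end{pmatrix}.
\]
Hence $\tilde h_j=\bb_{j,j+1}$ and $\tilde\bn=\bn(1+sE)$, where $E$ is the matrix unit in position
$(j+1,j)$ and
\[
s=\frac{h_{j+1}}{\tilde h_j}=\frac{\Delta_{j-1}\Delta_{j+1}}{\Delta_j\tilde\Delta_j}.
\]
Also $s=\tilde\bn_{j+1,j}-\bn_{j+1,j}$. This gives the Desnanot--Jacobi identity (\ref{DJ}), which
is polynomial and so holds for all matrices.

Since $d\tilde\bn\,\tilde\bn^{-1}=d\bn\,\bn^{-1}+\bn E\bn^{-1}ds$, we have
$\tilde\Xi-\Xi=ds\wedge\hat\Omega_{j,j+1}$. On the other hand, the $(j,j)$ entry of
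$\tilde\bn^{-1}\Omega\tilde\bn=(1-sE)\hat\Omega(1+sE)$ reads
\[
d\log\tilde h_j=d\log h_j+s\,\hat\Omega_{j,j+1}.
\]
As $\tilde h_j/h_j=\tilde\Delta_j/\Delta_j$, formula (\ref{jumpf}) follows. $\square$

\subsubsection{The Main Theorem}

For a system in general position define
\begin{equation}\label{T}
{\bf T}=\prod_{P\in S}\prod_{j=1}^rh_{P,j}^{\,\nu_{P,j}}\ \cdot\
\prod_{j=1}^{r-1}\prod_{Z\in{\mathcal Z}_j}\frac{\Delta_{j-1}(Z)\,\Delta_{j+1}(Z)}{\Delta_j'(Z)^2}
\end{equation}
and
\begin{equation}\label{I}
{\bf I}=\frac1{2\pi i}\sum_{e}\int_e\log\frac{\Delta_{j-1}\Delta_{j+1}}{\Delta_j^+\Delta_j^-}\
d\log\frac{\Delta_j^+}{\Delta_j^-},\qquad j=j(e).
\end{equation}
The sum runs over the edges of $\Sigma$ and the integrals are taken at fixed $t$. The signs $+$ and
$-$ refer to the left and right sides of $e$. The minors $\Delta_{j\pm1}$ may be taken from either
side. Branches are chosen continuously along each edge and in $t$, and are otherwise arbitrary.

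\begin{theorem}\label{main}
Consider any isomonodromic system, with a flag diagram on an $N$-fold covering. Suppose that it has
been put in general position and, if $\Sigma\neq\emptyset$, normalized. Then
\begin{equation}\label{mainf}
\tau^{2N}={\bf T}\,e^{\bf I}.
\end{equation}
In particular, near any point of any semisimple Frobenius manifold at which the canonical
coordinates are distinct,
\begin{equation}\label{mainI}
\tau_I=\bigl\{{\bf T}\,e^{\bf I}\bigr\}^{-\frac1{4N}},\qquad
G=-\frac{\log{\bf T}+{\bf I}}{4N}-\frac1{48}\sum_{m=1}^M\log\xi_{mm},
\end{equation}
where ${\bf T}$ and ${\bf I}$ are computed from the system (\ref{second}), with any value of $c$.

One may always take $N=1$. If the monodromy group of the system is virtually solvable, one may
instead take $\Sigma=\emptyset$, and then $\tau^{2N}$ is the finite product ${\bf T}$.
\end{theorem}

\begin{remark}{\rm For a suitable half-integer $c$ the monodromy group of (\ref{second}) is finite for
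the orbit spaces of Coxeter groups \cite{D1}, and virtually solvable for the Hurwitz spaces of all genera
\cite{KorS}.}
\end{remark}

\subsubsection{Proof of the main theorem}

Let $\delta$ be a tangent vector to $T$. Given a two-form on the family of surfaces $\L$, write it in
local coordinates $(x,t)$ as $\Xi=dx\wedge\beta+(\text{terms without }dx)$, and set
$\Xi(\delta)=\beta(\delta)\,dx$. This is a differential on $\L$. It does not depend on the choice
of $x$, even if the change of parameter involves $t$. For example,
\begin{equation}\label{contr}
(d\log f\wedge d\log g)(\delta)=\delta\log g\;d\log f-\delta\log f\;d\log g,
\end{equation}
where on the right $\delta$ acts at fixed $x$ and $d$ at fixed $t$.
We shall apply the residue theorem to $\Xi(\delta)$, with $\Xi$ given by (\ref{Xi}).

Near $P\in S$ we have $\Omega=R_P\,dx_P/x_P+(\text{a holomorphic form})$. Let $\Omega_P$ be the
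restriction of the holomorphic form to $x_P=0$. Explicitly,
\[
\begin{array}{lll}
R_P=k_PA_m,&\displaystyle\Omega_P=\sum_{n\neq m}A_n\,d\log(\l_m-\l_n)+\Theta&\text{over }\l_m,\\[4mm]
\displaystyle R_P=-k_P\sum_mA_m,\quad&\Omega_P=\Theta&\text{over }\infty.
\end{array}
\]
The indices $k_P$ in each fibre add up to $N$. The terms with $\Theta$ therefore cancel in the following
sum, and (\ref{tau}) gives
\begin{equation}\label{two}
\sum_{P\in S}\tr(R_P\Omega_P)=2N\,d\log\tau .
\end{equation}

\begin{proposition}\label{resid}
The differential $\Xi(\delta)$ is meromorphic in each face and holomorphic on its boundary.
Its poles lie in $S$ and in the sets ${\mathcal Z}_j$.
\begin{itemize}
\item For $P\in S$,
\begin{equation}\label{resP}
\res_P\Xi(\delta)=\sum_{j=1}^r\nu_{P,j}\,\delta\log h_{P,j}-\tr\bigl(R_P\Omega_P(\delta)\bigr).
\end{equation}
\item For $Z=Z(t)\in{\mathcal Z}_j$,
\begin{equation}\label{resZ}
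\res_Z\Xi(\delta)=\delta\log\frac{\Delta_{j-1}(Z)\,\Delta_{j+1}(Z)}{\Delta_j'(Z)^2}.
\end{equation}
\item On the edges,
\begin{equation}\label{edge}
\frac1{2\pi i}\sum_e\int_e\bigl(\Xi^+(\delta)-\Xi^-(\delta)\bigr)=-\delta{\bf I}.
\end{equation}
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} The first statement follows from (\ref{Xi}) and the conditions (i) and (ii).

Let $P\in S$ and let $\bn_P(t)$ be the value of $\bn$ at $P$. By (i),
\[
\Xi=-\frac{dx_P}{x_P}\wedge\tr(R_P\,d\bn\,\bn^{-1})+(\text{a holomorphic form}).
\]
The residue of $\Xi(\delta)$ is thus $-\tr(\hat R\,\bn_P^{-1}\delta\bn_P)$, where
$\hat R=\bn_P^{-1}R_P\bn_P$. The polar part of (\ref{hat}) shows that $\hat R$ is upper triangular
with diagonal entries $\nu_{P,j}$. The $t$-components of (\ref{hat}) at $x_P=0$ show that
\[
\bn_P^{-1}\Omega_P(\delta)\bn_P-\bn_P^{-1}\delta\bn_P
\]
is upper triangular with diagonal entries $\delta\log h_{P,j}$. Multiplying this matrix by $\hat R$
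and taking the trace gives (\ref{resP}).

Next let $Z\in{\mathcal Z}_j$. In the notation of Lemma \ref{jump} put $u=\Delta_j$,
$v=\tilde\Delta_j$ and $w=\Delta_{j-1}\Delta_{j+1}$. By (ii), $w(Z)\neq0$, and by (\ref{DJ}),
$v\Delta_j'=-w$ at $Z$. So $v(Z)\ne0$. The other minors $\tilde\Delta_k=\pm\Delta_k$ do not vanish
at $Z$ either, and hence $\tilde\Xi$ is holomorphic there. Formula (\ref{jumpf}) becomes
\[
\Xi=d\log u\wedge d\log\frac{v^2}{w}-d\log w\wedge d\log v+\tilde\Xi .
\]
Only the first term is singular. Taking $u$ as local parameter, we find that the residue is
$\delta\log\bigl(v(Z)^2/w(Z)\bigr)$. Since $v^2/w=w/\Delta_j'^{\,2}$ at $Z$, this is (\ref{resZ}).

Finally let $e$ be an edge and $j=j(e)$. Choose $\Psi$ adapted to the flag on the right, with its
column $j+1$ in $F_j^+$. Interchanging the columns $j$ and $j+1$ then gives a solution adapted to the
flag on the left. By Lemma \ref{jump}, $\Xi^+-\Xi^-=d\log f\wedge d\log g$, where $\log f\,d\log g$
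is the integrand in (\ref{I}). Constant factors in $f$ and $g$ do not affect this identity.
The edge is fixed in the coordinate $\l$, so integration by parts and (\ref{contr}) give
\[
\delta\int_e\log f\,d\log g=-\int_e(d\log f\wedge d\log g)(\delta)+
\Bigl[\log f\;\delta\log g\Bigr]_{\partial e}.
\]
The ends of $e$ lie over $\l_0$, where $\delta\Psi=0$. The last term therefore vanishes, and
(\ref{edge}) follows. $\square$

\medskip

\noindent Now apply the residue theorem in each face and add the results. The sum of all residues
equals the left-hand side of (\ref{edge}). By Proposition \ref{resid} and (\ref{two}),
\[
\delta\log{\bf T}-2N\,\delta\log\tau=-\delta{\bf I},
\]
which is (\ref{mainf}). The other statements of Theorem \ref{main} follow from (\ref{G}),
(\ref{half}) and Lemmas \ref{exist} and \ref{generic}. $\square$

\begin{corollary}\label{alg}
If the monodromy group of an isomonodromic system is finite, then $\tau$ is an algebraic function
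of $\l_1,\dots,\l_M$.
\end{corollary}

\noindent{\bf Proof.} Normalize the system and put it in general position on the Galois covering $\L$
defined by the monodromy, with $\Sigma=\emptyset$. Then $\Psi$ is meromorphic on $\L$, and by the
Riemann existence theorem $\L$ depends algebraically on $t$.

By (\ref{local}), $\Psi(x_P,t)\Psi(x_P,t^0)^{-1}$ is holomorphic at each $P\in S$. This condition
bounds the order of the pole of $\Psi$, and imposes finitely many linear equations with constant
coefficients on its Laurent coefficients. Together with the constant value at one point over $\l_0$,
these equations determine $\Psi$: if $\Psi_1$ also satisfies them, then $\Psi_1\Psi^{-1}$ is
holomorphic on $\L$, hence equal to $1$. So $\Psi$ is algebraic in $(\l,t)$. The $\nu_{P,j}$ are
integers, and thus ${\bf T}=\tau^{2N}$ is algebraic. $\square$

\section{The space of branched coverings with a Coxeter group of symmetries}

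Let $W$ be a finite Coxeter group of rank $r$. It acts on its complexified reflection representation
$\h$, without non-zero fixed vectors, preserving a bilinear form $\langle\,,\rangle$.
Let $\l:\L\to{\mathbb P}^1$ be a connected Galois covering with group $W$, so that $N=|W|$. We assume that
the stabilizer of a point over a finite branch point $\l_m$ is generated by one reflection. The genus of
$\L$ and the ramification over $\infty$ are arbitrary. For Weyl groups, spaces of such coverings were
studied in \cite{Ka}.

Choose a point $P_m$ over each $\l_m$. Let $\alpha_m$ be a unit root of the reflection fixing $P_m$,
and let $x_m=\sqrt{\l-\l_m}$. A meromorphic $\h$-valued function or differential $\omega$ on $\L$ is
{\it equivariant} if $w^*\omega=w\omega$ for all $w\in W$. An equivariant differential regular at $P_m$
has the form
\[
\omega=\bigl(\omega(P_m)\,\alpha_m+O(x_m)\bigr)dx_m,
\]
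which defines the number $\omega(P_m)$.

\subsection{The rotation coefficients}

Let ${\mathcal H}$ be the space of holomorphic equivariant differentials and let $g=\dim{\mathcal H}$.
The space $(H^1(\L,{\mathbb C})\otimes\h)^W={\mathcal H}\oplus\overline{\mathcal H}$ is symplectic.
Fix linear forms $\oint_{a_1},\dots,\oint_{a_g}$ on it, independent of $t$, whose common kernel is
Lagrangian and complementary to ${\mathcal H}$. We call them the {\it $a$-periods}.
By Riemann's inequality, any real Lagrangian subspace can serve as the kernel.

Let $\beta_m$ be the unique equivariant differential with zero $a$-periods and with poles only on the
orbit of $P_m$, such that $\beta_m=(\alpha_mx_m^{-2}+O(1))dx_m$. It is obtained by averaging a
differential of the second kind over $W$ and subtracting an element of ${\mathcal H}$. Put
\begin{equation}\label{gam}
\gamma_{mn}=\tfrac12\,\beta_m(P_n),\qquad m\neq n.
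\end{equation}
The following lemma and its proof adapt those of \cite{KK1,KK2} for ordinary Hurwitz spaces.

\begin{lemma}\label{rot}
The functions (\ref{gam}) are symmetric and satisfy (\ref{DE}). The Hamiltonians (\ref{tauI}) are given by
\begin{equation}\label{Hm}
\langle\alpha_m,\beta_m\rangle=\bigl(x_m^{-2}+4H_m+O(x_m^2)\bigr)dx_m.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The classes of $\beta_m$ and $\beta_n$ lie in a Lagrangian subspace. By the bilinear
relations the residues of $\langle\int\beta_m,\beta_n\rangle$ add up to zero. They equal $-\beta_n(P_m)$ at
the $N/2$ points over $\l_m$, and $\beta_m(P_n)$ at the $N/2$ points over $\l_n$. Hence
$\gamma_{mn}=\gamma_{nm}$.

At fixed $\l$ we have $\partial_kx_k=-1/(2x_k)$. So if a family of equivariant differentials $\omega$ is regular
at $P_k$, then
\begin{equation}\label{Rauch}
\partial_k\omega=\bigl(\tfrac12\,\omega(P_k)\,\alpha_kx_k^{-2}+O(1)\bigr)dx_k.
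\end{equation}
The differentiation creates no poles outside the orbit of $P_k$, and it commutes with taking periods.
It follows that $\partial_k\beta_m=\gamma_{mk}\beta_k$ for $k\neq m$. Evaluation at $P_n$ gives the first
equation in (\ref{DE}). The other two hold because the substitution $\l\mapsto a\l+b$ divides $\gamma_{mn}$ by $a$.

By equivariance $\langle\alpha_m,\beta_m\rangle/dx_m$ is even in $x_m$, and the component of $\beta_m/dx_m$
orthogonal to $\alpha_m$ is $O(x_m)$. Let $\sigma_m$ be the constant term of the former. The invariant
differential $(\l-\l_m)\langle\beta_m,\beta_m\rangle/d\l$ has residue $\sigma_m$ at $P_m$ and residue
$2(\l_n-\l_m)\gamma_{mn}^2$ at $P_n$. It is regular outside the orbits of these points.
Hence $\sigma_m=4H_m$. $\square$

\begin{remark}{\rm The Galois closure of a $k$-fold covering from an ordinary Hurwitz space has group $W=S_k$.
In this case $\beta_m$ corresponds to the Bergman kernel of the $k$-fold covering with one argument at the
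critical point. With the usual $a$-periods, (\ref{gam}) gives the rotation coefficients of Dubrovin's
Frobenius structures \cite{KK2}. Thus $\tau_I$ is the function studied in \cite{KS,KK3}.}
\end{remark}

\begin{remark}{\rm For every irreducible $W$ the functions (\ref{gam}) come from a Frobenius manifold.
By \cite[Lecture 3]{D1} it is enough to find a solution of $\partial_m\psi=V_m\psi$ which is an eigenvector of
$V$ and has no vanishing component; then $\xi_{mm}=\psi_m^2$. Eigenvectors exist, since $V$ acts on the space of
solutions. As $\partial_n\psi_m=\gamma_{mn}\psi_n$, no component vanishes identically unless some $\gamma_{mn}$
does. But $\gamma_{mn}\equiv0$ gives $\partial_n\beta_m=0$. The function $\langle\alpha_n,\beta_m\rangle/d\l$ is then
odd in $x_n$ and independent of $\l_n$, so it is zero. By equivariance and irreducibility $\beta_m=0$, which is
absurd.}
\end{remark}

\subsection{The $\tau_I$-function in algebraic terms}

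We shall apply Theorem \ref{main} to a system of rank $r$ with monodromy group $W$.
Let ${\mathcal M}$ be the ${\mathbb C}[\l]$-module of equivariant functions with poles only over $\infty$.
It is the module of algebraic sections over ${\mathbb C}$ of the rank $r$ bundle
$(\l_*{\mathcal O}_\L\otimes\h)^W$.

Fix a point $P_\infty$ over $\infty$, and a basis $\epsilon_1,\dots,\epsilon_r$ of $\h$ which diagonalizes its
cyclic stabilizer. At $P_\infty$ an element of ${\mathcal M}$ is a series in the monomials $\l^d\epsilon_j$, where
the class of $d$ modulo ${\mathbb Z}$ is determined by $j$. Order the monomials first by $d$ and then by $j$.
The leading monomial of a non-zero element has $d>0$, because a bounded equivariant function is zero.
By the Riemann--Roch theorem every monomial with large $d$ occurs as a leading one.
The leading monomials are therefore exactly
\[
\l^{d_j+k}\epsilon_j,\qquad k=0,1,2,\dots,
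\]
for certain rational numbers $d_j>0$.

Let $y_j$ be the unique element of ${\mathcal M}$ with leading term $\l^{d_j}\epsilon_j$ which contains no other
monomial from this list. The $y_j$ form a basis of ${\mathcal M}$ over ${\mathbb C}[\l]$. Let $\Phi$ be the
matrix with rows $y_j$, written in the basis $\epsilon_j$, and let $D={\rm diag}(d_1,\dots,d_r)$. By construction
\begin{equation}\label{inf}
\Phi=\bigl(1+O(\l^{-1})\bigr)\l^D,\qquad \l^{-D}\Phi\ \text{ is holomorphic and invertible at }P_\infty .
\end{equation}
The $y_j$ frame the bundle over ${\mathbb C}$. Hence $\Phi$ is invertible outside $S$, and near $P_m$
\begin{equation}\label{fin}
\Phi=K(\l)\,{\rm diag}(x_m,1,\dots,1)\,C_m.
\end{equation}
Here $K$ is holomorphic and invertible at $\l_m$, and the rows of the constant matrix $C_m$ are $\alpha_m$
and a basis of $\alpha_m^\perp$. In particular $(\det\Phi)^2=\prod(\l-\l_m)$ and $\sum d_j=M/2$.

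The $d_j$ are thus determined by the dimensions of finitely many spaces of sections. By Grauert's theorem,
outside a proper analytic subset of $T$ they are constant and $\Phi$ is holomorphic in $t$.
We work outside this subset, on which $\tau_I$ is then determined by continuity.

Put $A_m=\frac12K(\l_m)E_1K(\l_m)^{-1}$. By (\ref{fin}) the coefficients of the one-form
$d\Phi\,\Phi^{-1}-\sum A_m\,d\log(\l-\l_m)$ are entire in $\l$, and by (\ref{inf}) they vanish at infinity.
So $\Phi$ solves an isomonodromic system with $\Theta=0$. Denote its tau-function by $\tau_\Phi$.
Finally, let $y_j^*$ be the equivariant functions defined by $\langle y_i,y_j^*\rangle=\delta_{ij}$.

\begin{proposition}\label{period}
The differentials $\l^ky_j^*\,d\l$, with integers $0\leq k<d_j-1$, form a basis of ${\mathcal H}$.
If $\A$ is the matrix of their $a$-periods (with $\det\A=1$ when $g=0$), then
\[
\tau_I^{-2}=\tau_\Phi\,\det\A .
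\]
\end{proposition}

\noindent{\bf Proof.} Every equivariant differential has the form $\omega[s]=\sum s_jy_j^*\,d\l$, where
$s$ is the column of rational functions $s_j=\langle y_j,\omega\rangle/d\l$. By (\ref{fin}), $\omega[s]$ is
regular over ${\mathbb C}$ exactly when $s$ is polynomial. By (\ref{inf}), it is regular over $\infty$ exactly when
$\deg s_j<d_j-1$ for all $j$. This proves the first statement. Let ${\mathcal P}$ be the space of columns
satisfying both conditions.

Fix $m$. Let $u$ be the first column of $K(\l_m)$, let $v(\l)$ be the first row of $K(\l)^{-1}$, and put
$v=v(\l_m)$. Then $vu=1$, $A_m=\frac12uv$, and (\ref{fin}) gives
\begin{equation}\label{comp}
\langle\alpha_m,\omega[s]\rangle=2\,v(\l)s(\l)\,dx_m.
\end{equation}
The components of $\omega[s]$ orthogonal to $\alpha_m$ are the remaining entries of $K^{-1}s\,d\l$.
For $s=\frac12u/(\l-\l_m)$ these are regular at $P_m$, so $\omega[s]$ has the same principal part as $\beta_m$.
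It is also regular over $\infty$, because $d_j>0$. Therefore
\[
\beta_m=\frac12\,\omega\Bigl[\frac{u}{\l-\l_m}+q\Bigr]\qquad\text{for some }q\in{\mathcal P},
\]
and comparison of (\ref{comp}) with (\ref{Hm}) yields
\begin{equation}\label{4H}
4H_m=v'(\l_m)u+v\,q(\l_m).
\end{equation}

We identify the two terms. First, by (\ref{tau}) and (\ref{fin}),
\[
\partial_m\log\tau_\Phi=\frac12\res_{\l=\l_m}\tr\bigl(\Phi'\Phi^{-1}\bigr)^2
=\frac12\bigl(K^{-1}K'\bigr)_{11}(\l_m)=-\frac12\,v'(\l_m)u.
\]
Secondly, let $s\in{\mathcal P}$ have constant coefficients. From $\partial_m\Phi=-A_m\Phi/(\l-\l_m)$ we get
$\partial_m\omega[s]=\omega[A_ms/(\l-\l_m)]$. This may be written as
\[
\partial_m\omega[s]=\bigl(v\,s(\l_m)\bigr)\beta_m+\omega[L_1s+L_2s],
\]
where
\[
L_1s=A_m\frac{s(\l)-s(\l_m)}{\l-\l_m},\qquad L_2s=-\frac12\bigl(v\,s(\l_m)\bigr)\,q .
\]
Both $\partial_m\omega[s]$ and $\beta_m$ are regular over $\infty$, so $L_1+L_2$ maps ${\mathcal P}$ to itself.
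The same is true of $L_2$, and hence of $L_1$. Since $\beta_m$ has zero $a$-periods,
$\partial_m\log\det\A=\tr(L_1+L_2)$. Now $L_1$ lowers degrees and so is nilpotent, while $L_2$ has rank at most
one. Thus
\[
\partial_m\log\det\A=-\frac12\,v\,q(\l_m).
\]
Substitution in (\ref{4H}) gives $H_m=-\frac12\partial_m\log(\tau_\Phi\det\A)$. $\square$

\medskip

\noindent The matrix $\Phi$ is single-valued on $\L$, so its columns define a flag diagram with
$\Sigma=\emptyset$. Combining Theorem \ref{main}, Corollary \ref{alg} and Proposition \ref{period} gives:

\begin{theorem}\label{cox}
For any finite Coxeter group $W$, any genus and any ramification over $\infty$, the isomonodromic
tau-function of the space of $W$-coverings is
\[
\tau_I=\frac1{\sqrt{\det\A}}\left\{\prod_{P\in S}\prod_{j=1}^rh_{P,j}^{\,\nu_{P,j}}\
\prod_{j=1}^{r-1}\prod_{Z\in{\mathcal Z}_j}\frac{\Delta_{j-1}(Z)\,\Delta_{j+1}(Z)}{\Delta_j'(Z)^2}
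\right\}^{-\frac1{4|W|}},
\]
where the minors are those of $C\Phi$ for a generic constant matrix $C$. They are meromorphic functions
on $\L$, and the expression in braces is an algebraic function of $\l_1,\dots,\l_M$.
\end{theorem}

\noindent For $W=S_k$ this evaluates the tau-function of \cite{KK3} without theta-functions or prime forms.
For $k=2$ one has $\Phi=\prod(\l-\l_m)^{1/2}$, and the theorem reduces to the hyperelliptic formula
$\tau_I=(\det\A)^{-1/2}\prod_{m<n}(\l_m-\l_n)^{-1/8}$ of \cite{KitK}.

\medskip

\noindent{\bf Example} Let $\l=p(z)=z^k+a_{k-2}z^{k-2}+\dots+a_0$, so that $W=S_k$, $N=k!$ and $g=0$.
The roots $z_1,\dots,z_k$ of $p(z)=\l$ are functions on $\L$. Here $y_j=(Q_j(z_1),\dots,Q_j(z_k))$, where
$Q_j$ is the polynomial part of $p(z)^{j/k}$. Adjoining a first row with $Q_0=1$ changes neither $\tau_\Phi$
nor $\Theta=0$. For the resulting $k\times k$ matrix $(Q_{j-1}(z_b))$ the $\Delta_j$ are Vandermonde
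determinants, and
\[
h_j=\prod_{b<j}(z_j-z_b).
\]
The sets ${\mathcal Z}_j$ are empty. The entries of $\bn$ are polynomials in the $z_b$ and $a_i$, and
condition (i) holds over each $\l_m$.

Condition (i) fails over $\infty$, but there the residue of $\Xi$ can be found directly. The $z_b$ are Laurent
series in $\l^{-1/k}$ with coefficients polynomial in the $a_i$, and with distinct constant leading
coefficients. The residue is therefore a polynomial one-form in the $a_i$. It is invariant under the scaling
$a_i\mapsto\rho^{k-i}a_i$, and so it is zero. The proof of Theorem \ref{main} then shows that
$\tau_I^{-4N}$ is the product (\ref{T}) taken over the finite ramification points only.

At a point $P$ over $\l_m$ two roots $z_a$ and $z_b$, with $a<b$, merge at the critical point $z_*$.
The only non-zero exponent is $\nu_{P,b}=1$, and
\[
h_{P,b}=\pm2f_m\prod_{l<b,\ l\neq a}(z_*-z_l).
\]
The $N/2$ points over $\l_m$ correspond to the orderings of the roots. A given simple root precedes the later
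of the two merging roots in two thirds of these orderings. The product of $z_*-z_l$ over all the simple roots is
$p''(z_*)/2=f_m^{-2}$. Hence
\[
\tau_I^{-4N}=\prod_{m=1}^Mf_m^{\frac N2\left(1-\frac43\right)}=\prod_{m=1}^Mf_m^{-N/6},
\]
which is formula (\ref{KS}).

\section{Comments}

At the end of \cite{KS} it is suggested that $\tau_I$ and $G$ might be expressed in the Saito formalism.
Theorem \ref{main} gives an expression of this kind, in terms of the period map. For the system (\ref{second}) the
forms $\sum_m\sqrt{\xi_{mm}}\,\Psi_{mj}\,d\l_m$ are closed at fixed $\l$. Their primitives are the periods
(for general $c$, the twisted periods) of the Frobenius manifold. The Jacobian matrix of these periods in any
coordinate system differs from $\Psi$ by a left factor $C(t)$. The minors in (\ref{T}) and (\ref{I}) are therefore
Jacobians of periods with respect to suitable coordinates.

Lemma \ref{exist} determines exactly when the present method gives a formula without integrals. We have not proved
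that the integrals are unavoidable in the remaining cases, and a system may share its tau-function with another one
having a smaller monodromy group, as happens on varying $c$ in (\ref{second}). The dependence of the constant
factor in (\ref{mainf}) on the monodromy data, and its relation to the normalizations of \cite{ILP,BK}, have not been
examined. The same is true of the extension to systems with irregular singular points.

\end{document}
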